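# Onset of Chaos and Exchange of Levitated States in a Two-Phase Electric Curtain

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-phase electric curtain (EC) drives charged particles with the standing wave of a row of parallel electrodes. Myers, Wu and Marshall studied its particle dynamics numerically in terms of an interaction amplitude $A$ and a damping coefficient $\beta$. We prove three theorems for their model. First, the one-dimensional EC is chaotic for every $A\ge\frac72(1+\beta)(2+\beta)$, and for every $A\ge0.9$ when $\beta\le0.2$. In these regions every left-right walk on the electrodes is followed by a trajectory. Second, at strong damping chaos has a sharp onset at $A\sim A_*\beta^2$, with $A_*$ given by an explicit integral. Below the onset every trajectory converges. Above it the topological entropy is at least $\ln4$. Third, in the two-dimensional EC under weak gravity, stable levitation moves from between the electrodes to above them on the curve $(1+\beta^2)^2=2A^2(\beta^2-1)$. We determine whether this transition is continuous or hysteretic. Except possibly at one point of the curve, it produces no line of fixed points.

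## I. Introduction

An electric curtain is a row of parallel electrodes under a dielectric surface, driven by alternating potentials. It has been proposed for dust removal and for the transport and sorting of particles. In the two-phase EC adjacent electrodes have opposite polarity, so the field has no preferred direction. Whether a particle is trapped or wanders is then decided by its nonlinear response.

Myers, Wu and Marshall [1] explored this response numerically, using the field model of Masuda and Kamimura [2]. For a particle on the surface they found period doubling, propagating orbits, and alternating ranges of chaotic and regular motion. For a levitated particle they found that the stable orbit moves from between the electrodes to above them near $\beta=1$, and they described the transition as a line attractor. The numerical study was later extended to several particles [3]. To our knowledge neither the chaos nor the transition has been established analytically.

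More is known for pendulum equations. The damped parametric pendulum has repeated transitions to chaos in simulations [4]. Shooting arguments give chaotic itineraries for certain driven pendula [5,6]. Computer-assisted proofs treat additively forced pendula at single parameter values or on most of a bounded interval [7,8]. In the other direction, chaos is impossible in an overdamped pendulum when $\beta^2$ exceeds four times the largest slope of the force [9,10]. For levitation, the time-averaged force is known at lowest order with drag [11] and to higher order without it [12].

In this paper we prove chaos on unbounded parameter regions, find the exact constant in its onset at strong damping, and derive the levitation phase diagram. The overdamping bound of [9,10] turns out to be close to the onset but strictly below it.

Several tools are borrowed. Upper and lower solutions are classical [13], and their use to produce entropy follows Angenent [14]. The comparison of a trajectory with its time translate follows de Mottoni and Schiaffino [15]. The balance of exponential contraction and growth is the bifurcation-delay principle, which Berglund and Kunz applied to chaotic hysteresis [16]. Reading stability from a reduced equation follows de Oliveira and Hale [17]. All decimals in our proofs are values of closed-form expressions, and no simulation is used.

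## II. Methods

### A. Model Equations

The electrodes lie at $x\in\pi\mathbb Z$, $y=0$. With $\zeta=y+ix$, the dimensionless equations of [1] combine into

$$\ddot\zeta+\beta\dot\zeta=\frac{2A\cos t}{\sinh\bar\zeta}-g,\tag{1}$$

where $g$ is gravity and $A,\beta>0$. A particle held on the surface $y=1$ obeys

$$\ddot x+\beta\dot x=A\cos t\,f(x),\qquad f(x)=\frac{2\cosh1\,\sin x}{\sinh^21+\sin^2x}.\tag{2}$$

Equation (2) is invariant under $x\to-x$ and under $(t,x)\to(t+\pi,x+\pi)$. We write

$$C=f'(0)=\frac{2\cosh 1}{\sinh^21}\approx2.2346,\qquad F=f/C.$$

Since $\sinh1>1$, the function $s/(\sinh^21+s^2)$ is increasing and concave on $[0,1]$. Hence $F'$ decreases strictly from $1$ to $-1$ on $[0,\pi]$. Also $|F(x)|\le|x|$ and $\max F=F(\pi/2)=\tanh^21<0.581$.

### B. Upper Solutions and the Gap Coordinate

An *upper solution* of (2) is a continuous, piecewise $C^2$ function with

$$\ddot\phi+\beta\dot\phi\le A\cos t\,f(\phi)$$

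whose slope can only drop at a corner. A *lower solution* has both conditions reversed.

In the gap $0<x<\pi$ we use the coordinate $u=\int_{\pi/2}^xds/F(s)$, with inverse $x=X(u)$. We have $X(u)\asymp e^u$ as $u\to-\infty$ and $\pi-X(u)\asymp e^{-u}$ as $u\to\infty$. For $x=X(u(t))$,

$$\ddot x+\beta\dot x-A\cos t\,f(x)=F(x)\left[\ddot u+\beta\dot u+F'(x)\dot u^2-AC\cos t\right].\tag{3}$$

## III. Time Maps

Let $T$ be the time-$2\pi$ map of (2) on the cylinder of positions and velocities. Every solution satisfies $\limsup_{t\to\infty}|\dot x|\le A\max f/\beta$, so $T$ has a compact global attractor. We denote the topological entropy of $T$ on this attractor by $h_{\rm top}$.

A *walk* is a sequence of integers $(k_n)_{n\in\mathbb Z}$ with $k_0=0$ and $k_{n+1}=k_n\pm1$. We say that the EC *realizes all walks* if there are $t_*$ and $d<\pi$ such that each walk has a solution of bounded velocity with

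$$|x(t_*+n\pi)-k_n\pi|\le d\qquad\text{for all }n.$$

We also require that a walk with periodic steps be followed by an orbit that is periodic on the cylinder.

The first lemma reduces this property to finding one function.

**Lemma 1.** *Let $\phi>0$ be an upper solution on $[t_-,t_+]$, with $t_+-t_->\pi$ and $\min\phi<\pi$. Suppose that*

1. *$\phi(t_-)\ge\phi(t_-+\pi)+\pi$ and $\phi(t_+)\ge\phi(t_+-\pi)+\pi$;*
2. *$\phi(s)+\phi(s')\ge|s-s'|$ whenever $s-s'\in\pi\mathbb Z$.*

*Then the EC realizes all walks, and $h_{\rm top}\ge\ln4$.*

*Proof.* Given a walk, define on $[t_-+n\pi,t_++n\pi]$

$$\overline x_n=k_n\pi+\phi(t-n\pi),\qquad \underline x_n=k_n\pi-\phi(t-n\pi).$$

These are upper and lower solutions because $k_n\equiv n\pmod2$. Let $\overline x=\min_n\overline x_n$ and $\underline x=\max_n\underline x_n$, taken over the pieces defined at $t$. By condition 1, each extremum is always attained by a piece at an interior point of its interval. In particular $\overline x$ and $\underline x$ are continuous. Condition 2 gives $\underline x\le\overline x$.

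Suppose first that $k_{n+2m}=k_n+2j$. Let $\chi(t,x)$ be the point of $[\underline x(t),\overline x(t)]$ nearest to $x$. Consider

$$\ddot x+\beta\dot x-x=A\cos t\,f(\chi)-\chi,\qquad x(t+2m\pi)=x(t)+2j\pi .$$

After $jt/m$ is subtracted from $x$, the right side is bounded and the operator on the left has a compact inverse on periodic functions. Schauder's theorem gives a solution.

If $x-\overline x$ had a positive maximum, some $x-\overline x_n$ would have an interior local maximum of the same value there. The corner condition forces equal slopes at that point. The equation then gives the one-sided inequality $\ddot x-\ddot{\overline x}_n\ge x-\overline x>0$, a contradiction. Thus $x\le\overline x$, and likewise $x\ge\underline x$. So $x$ solves (2) and follows the walk with $d=\phi(t_*)=\min\phi$.

These solutions satisfy $|\dot x|\le A\max f/\beta$. Any walk is a limit of periodic ones, so the Arzelà–Ascoli theorem treats the general case.

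Finally, there are $4^m$ walks of $2m$ steps. Solutions following different ones differ by at least $2(\pi-d)$ at some time. Put $d'=\min(1,\pi-d)$. A fraction of these solutions, bounded below independently of $m$, start within $d'$ of one another. Any two of them are exactly $d'$ apart at some time in the next $m$ periods, so they are separated on the cylinder as well. Hence $h_{\rm top}\ge\ln4$. ∎

The second lemma shows that chaos requires the particle to cross electrodes.

**Lemma 2.** *For all $A,\beta>0$, the gap $(0,\pi)$ contains at most one $2\pi$-periodic solution. A solution that stays in the gap for all large $t$ converges to this solution or to an electrode.*

*Proof.* Take two solutions $X(u_1),X(u_2)$, and set $v=u_1-u_2$ and $q=F'\circ X$. Let $\dot B=\beta+q(u_1)(\dot u_1+\dot u_2)$. Equation (3) gives

$$\frac{d}{dt}\left(e^Bv\dot v\right)=e^B\left[\dot v^2-v\,\big(q(u_1)-q(u_2)\big)\dot u_2^2\right]\ge0 .$$

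Here $q$ is strictly decreasing, and $u_2$ is not constant on any interval. So $v\dot v$ has at most one zero unless $v\equiv0$. This proves uniqueness.

Applied to $x(t+2\pi)$ and $x(t)$, the same fact shows that $x(t+2\pi n)$ is eventually monotone in $n$. Velocities and accelerations are bounded, so it converges in $C^1$ to a periodic solution in $[0,\pi]$. If this limit touches an electrode, it does so with zero velocity and is constant. ∎

## IV. Results

### A. One Dimensional Regime

We begin with explicit regions of chaos.

**Theorem 1.** *The EC (2) realizes all walks, and $h_{\rm top}\ge\ln4$, in each of the following cases:*

*(a) $\beta>0$ and $A\ge\frac72(1+\beta)(2+\beta)$;*

*(b) $0<\beta\le0.2$ and $A\ge0.9$.*

The proof is in Appendix A. Case (b) includes all four damping values used for the one-dimensional EC in [1]. It also includes the amplitudes $A=1.3$ and $1.7$ quoted for the attractors plotted there.

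The theorem has no exceptional amplitudes. Chaotic trajectories therefore survive inside every window of regular motion beyond $A=0.9$. The propagating orbits reported in [1] have mean velocity $\pm1$. Here every mean velocity in $[-1,1]$ occurs, and every rational one occurs on a periodic orbit.

We next locate the onset of chaos at strong damping. With $\epsilon=1/\beta$ and $a=AC/\beta^2$, Eq. (2) becomes

$$\epsilon^2\ddot x+\epsilon\dot x=a\cos t\,F(x).\tag{4}$$

The parameter $a$ does not depend on the driving frequency, so $\epsilon\to0$ at fixed $a$ is the low-frequency limit of a given device. Let $a_*>1/4$ be the unique solution of

$$\int_0^{\pi/2}\sqrt{\sin^2s+\sqrt{16a_*^2-1}\,\sin s\cos s}\;ds=\frac{\pi}{2\sqrt2}.\tag{5}$$

**Theorem 2.** *The constant in (5) satisfies $0.256<a_*<0.264$. For every $\delta_0>0$ there is $\beta_0$ such that the following hold for $\beta\ge\beta_0$.*

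*(a) If $AC\le(a_*-\delta_0)\beta^2$, then $T$ has at most four fixed points, every orbit converges to one of them, and $h_{\rm top}=0$.*

*(b) If $AC\ge(a_*+\delta_0)\beta^2$, then the EC realizes all walks and $h_{\rm top}\ge\ln4$.*

Thus the onset is at $A\sim A_*\beta^2$ with $A_*=a_*/C$. The entropy jumps from $0$ to at least $\ln 4$ across a window of vanishing relative width.

The proof is in Appendix B, but the origin of (5) is simple. For $a\ge1/4$ put

$$\mu(c)=\tfrac12\left(\sqrt{1+4c}-1\right),\qquad \tau=\arccos\frac1{4a},$$

$$R=-\int_\tau^{\pi/2}\mu(-a\cos t)\,dt,\qquad S=\int_{-\pi/2}^{\tau}\mu(a\cos t)\,dt.\tag{6}$$

The electrode at $\pi$ is underdamped until time $\tau$, which is the last moment at which an arriving particle can overshoot it. The particle's distance from it then shrinks by a factor of about $e^{-\beta R}$. By time $\tau+\pi$ it has grown again by about $e^{\beta S}$. The particle can overshoot the next electrode if $S>R$, and (5) is the equation $S=R$.

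This onset precedes any instability of the resting particle. Linearize (4) at $x=0$ and put $z=x+2\epsilon\dot x$. For $a\le1/2$,

$$\epsilon\frac d{dt}(x^2+z^2)=-(x^2+z^2)+2xz(1+2a\cos t)\le2a\cos t\,(x^2+z^2).$$

The inequality is strict on average for a nonzero solution. The rest states are therefore asymptotically stable up to $A=\beta^2/2C$, the bound quoted in [1]. At strong damping, chaos begins at little more than half of that amplitude.

## V. Two Dimensional Regime

We call a $2\pi$-periodic solution of (1) *levitated* if it stays above a sufficiently large height $y_0(A,\beta)$, which is independent of $g$. Such an orbit does not meet the surface. Let $\theta$ be its mean horizontal position modulo $2\pi$, and define

$$N=1+\beta^2,\qquad \Delta=2(1-\beta^2)+\frac{N^2}{A^2}.\tag{7}$$

**Theorem 3.** *(a) Fix $A,\beta>0$ with $\Delta\ne0$. For all sufficiently small $g>0$ there are exactly four levitated orbits. One pair lies between the electrodes, at $\theta=\pm\pi/2$, and one pair lies above them, at $\theta=0,\pi$. If $\Delta>0$, the first pair is asymptotically stable and the second is unstable. If $\Delta<0$, the roles are reversed. The slowest Floquet exponent of the stable pair is*

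$$-\frac{g^2|\Delta|}{2\beta N}\,(1+o(1)).\tag{8}$$

*(b) Fix a point of the curve $\Delta=0$ with $\beta^2\ne5/4$. In a neighborhood of it, for all sufficiently small $g$, the two pairs exchange stability across a strip of width of order $g$. There are exactly eight levitated orbits inside the strip and four outside it. Inside the strip:*

- *if $\beta^2<5/4$, the four additional orbits are stable and the original four are unstable;*
- *if $\beta^2>5/4$, the four additional orbits are unstable and the original four are stable.*

The proof is in Appendix C. By (7), levitation above an electrode is stable when

$$A>2,\qquad \beta_-<\beta<\beta_+,\qquad \beta_\pm^2=A^2-1\pm A\sqrt{A^2-4}.$$

The lowest-order averaged force supplies only the term $N^2/A^2$ in (7), and so it always favors the position between the electrodes. The transition comes from a fourth-order response to the leading spatial harmonic of the field, which changes sign at $\beta=1$. By part (b), the stable orbit slides continuously to its new position when $\beta^2<5/4$. When $\beta^2>5/4$ the transition is hysteretic.

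For the value $A=9$ used in [1], we obtain $\beta_-\approx1.013$, inside the reported transition range $0.9<\beta<1.1$. We also obtain a return to the position between the electrodes at $\beta_+\approx12.6$, beyond the range explored there.

Theorem 3 excludes a line of fixed points at small $g$. At $g=0.1$, the leading term of (8) gives lateral relaxation times of more than a hundred periods throughout $0.9\le\beta\le1.1$. This suggests that the line seen in [1] is a slow transient. That comparison is not a proof, since we have not shown that $g=0.1$ is small enough for the theorem.

## VI. Conclusion

The one-dimensional EC is chaotic at every damping once the amplitude exceeds an explicit bound. At strong damping, Eq. (5) separates convergence of every trajectory from the realization of every walk. In the two-dimensional EC under weak gravity, Eq. (7) determines where a particle levitates stably.

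Some questions remain open. We prove that chaotic invariant sets exist, but not that they attract typical initial conditions. Theorem 1 does not reach the first chaotic window of [1], near $A=0.3$ at $\beta=0.1$. The bounds on $\beta$ in Theorem 2 and on $g$ in Theorem 3 are not explicit. The point $(A^2,\beta^2)=(81/8,5/4)$ requires a higher-order calculation.

## Appendix A: Explicit Upper Solutions

We prove Theorem 1 by applying Lemma 1. Both functions below satisfy $0<\phi\le\pi$ for $|t|\le\pi/2$ and $\pi\le\phi\le2\pi$ elsewhere. Hence $\cos t\,f(\phi)\ge0$.

### 1. Arbitrary damping

Let $\nu=2+\beta$ and $E=e^{-\beta\pi/4}$. Define

$$\phi(t)=\begin{cases}-2t,&-\pi\le t\le-\pi/4,\\[2pt] \dfrac\pi2\,\dfrac{\cosh\nu t}{\cosh(\nu\pi/4)},&|t|\le\pi/4,\\[8pt] \pi+\dfrac\pi2\,\dfrac{1-e^{-\beta(t-\pi/2)}}{E^{-1}-1},&\pi/4\le t\le\pi.\end{cases}$$

On the outer pieces $\ddot\phi+\beta\dot\phi\le0$. On the middle piece, concavity of $f$ and the bound on $A$ give

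$$\ddot\phi+\beta\dot\phi\le2(1+\beta)(2+\beta)\phi\le0.58A\phi\le\frac A{\sqrt2}\,\frac{f(\pi/2)}{\pi/2}\,\phi\le A\cos t\,f(\phi).$$

The end slopes of the middle piece have magnitude

$$\tfrac\pi2\nu\tanh(\nu\pi/4)\ge\tfrac\pi2\left(\nu-2\nu e^{-\nu\pi/2}\right)>\tfrac\pi2(\beta+1.8).$$

The adjacent slopes are $-2$ and $\frac\pi2\beta/(1-E)\le\frac\pi2(\beta+4/\pi)$. So the slope drops at both corners.

We have $\phi(0)\le\pi e^{-\pi/2}E<\frac\pi2E$, while $\phi(-\pi)=2\pi$ and $\phi(\pi)=\pi+\frac\pi2(E+E^2)$. This gives condition 1. Condition 2 holds because $\phi\ge\pi$ for $|t|\ge\pi/2$. Case (a) follows.

### 2. Weak damping

Let $0<\beta\le0.2$ and $0\le s\le\pi$. Define

$$\ell(s)=\frac{1-e^{-\beta s}}{1-e^{-\beta\pi}},\qquad \gamma=2\ell'(0),\qquad \psi(s)=\frac{\pi s+s^2-\sin^2s}{2\pi},$$

$$h(s)=h_1(s)+\frac{4\sin^2s+\beta\sin2s}{4(4+\beta^2)},\qquad h_1(s)=\frac{\pi\ell(s)-s}{2\beta}.$$

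Then $2/\pi<\gamma<0.86$. Also $h''+\beta h'=-\sin^2s$ and $h(0)=h(\pi)=0$, so $h'(0)-h'(\pi)=\pi/2$. We define $\phi$ on $[-3\pi/2,3\pi/2]$ by three arcs:

$$\phi(-\tfrac\pi2-s)=\pi+\psi(s),\qquad \phi(-\tfrac\pi2+s)=\pi-\gamma h(s),\qquad \phi(\tfrac\pi2+s)=\pi+\pi\ell(s)-\gamma h(s).$$

*Bounds on $h$.* We have $-h_1''=\frac\pi2\ell'$ with zero boundary values. The Green function at $s$ has mass $s(\pi-s)/2$ and center of mass $(s+\pi)/3\le2\pi/3$. Since $\ell'$ is convex and decreasing, Jensen's inequality gives

$$h_1\ge\frac{s(\pi-s)}4\,\pi\ell'(2\pi/3),\qquad \pi\ell'(2\pi/3)=\frac{(\beta\pi/2)\,e^{-\beta\pi/6}}{\sinh(\beta\pi/2)}>0.88 .$$

Moreover $s(\pi-s)+\sin^2s\ge\pi\sin s$. Indeed, for $s\le\pi/2$ the difference is $(s-\sin s)(\pi-s-\sin s)$, and it is symmetric about $\pi/2$. Therefore

$$h\ge(0.22\pi-0.025)\sin s\ge0.66\sin s.\tag{A1}$$

In the other direction, $h_1\le\pi^3\ell'(0)/16<0.84$. So $h<1.11$ and $\gamma h<\pi/2$.

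*Corners.* At $t=-\pi/2$ the left slope is $-1/2$. The right slope is $-\gamma h'(0)\le-1/2$, because $h'(0)\ge(\pi\ell'(0)-1)/2\beta\ge\pi/4$. At $t=\pi/2$ the slopes agree by the choice of $\gamma$. Their common value is at least $0.66\gamma$ by (A1).

*Distance from the electrodes.* On the right arc $\ddot\phi+\beta\dot\phi\ge0$, so

$$\phi-\pi\ge0.66\gamma\,\frac{1-e^{-\beta s}}{\beta}\ge0.66\gamma\,s\left(1-\frac s{10}\right)\ge0.64\gamma\sin s .$$

The last step uses $1-s/10\ge0.97(1-s^2/\pi^2)$ and $\sin s\le s(1-s^2/\pi^2)$. On the same arc $2\pi-\phi\ge\gamma h$. On the middle arc the distance from the nearest electrode is $\gamma h$. On the left arc it is at least $\frac12\sin s$, since $\psi'\ge1/2$, $\psi(0)=0$ and $\psi(\pi)=\pi$.

*The differential inequality.* Put $\gamma'=2/\pi$ on the left arc and $\gamma'=\gamma$ on the other two. On every arc $|\cos t|=\sin s$ and

$$\ddot\phi+\beta\dot\phi\le\gamma'\sin^2s,\qquad \operatorname{dist}(\phi,\pi\mathbb Z)\ge0.64\gamma'\sin s .$$

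Since $f(0.56)>0.98$, concavity gives $f(x)\ge1.75x$ on $[0,0.56]$. Thus for $A\ge0.9$,

$$A\cos t\,f(\phi)\ge0.9\cdot1.75\cdot0.64\,\gamma'\sin^2s\ge\gamma'\sin^2s .$$

So $\phi$ is an upper solution. Finally, $\phi(\pm\pi/2)=\pi$, $\phi(\pm3\pi/2)=2\pi$, and $\phi\ge\pi$ for $|t|\ge\pi/2$. These facts give conditions 1 and 2, and case (b) follows. ∎

## Appendix B: The Threshold at Strong Damping

We prove Theorem 2. Throughout we use the form (4) and the identity $\mu(c)+\mu(c)^2=c$.

### 1. The constant

Let $p=\tan\tau=\sqrt{16a^2-1}$. Substituting $t=\tau+2s$ gives

$$S-R=\int_\tau^{\tau+\pi}\mu(-a\cos t)\,dt=\sqrt2\,I(p)-\frac\pi2,\qquad I(p)=\int_0^{\pi/2}\sqrt{\sin s\,(\sin s+p\cos s)}\,ds .$$

The function $I$ increases from $1$ to infinity. So $a_*$ is well defined, and $S-R$ has the sign of $a-a_*$. Comparing the geometric mean in $I$ with the arithmetic and harmonic means gives

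$$1+\frac p2\ \ge\ I(p)\ \ge\ 1+\int_0^{\pi/2}\frac{p\sin s\cos s}{2\sin s+p}\,ds=1+\frac p2-\frac{p^2}4\ln\left(1+\frac2p\right).$$

Hence $I(0.221)<\pi/(2\sqrt2)<I(1/3)$, which yields $0.256<a_*<0.264$.

### 2. Convergence below the threshold

Let $a<a_*$. With $z=x+2\epsilon\dot x$, Eq. (4) reads

$$\epsilon\dot x=\tfrac12(z-x),\qquad \epsilon\dot z=-\tfrac12z+P(t,x),\qquad P=\tfrac12x+2a\cos t\,F(x).\tag{B1}$$

Since $a\max F<1/6$, every solution has $|z-x|\le1/3$ after some time $t_0$. By Lemma 2 it suffices to treat a solution that meets an electrode at arbitrarily late times. By symmetry we may assume that $x(t_c)=0$ with $t_c>t_0+2\pi$.

*Step 1: looking backward from a crossing.* Equation (B1) gives

$$\epsilon\frac d{dt}\left(e^{t/\epsilon}xz\right)=e^{t/\epsilon}\left(\tfrac12z^2+xP\right).$$

Going backward from $t_c$, we therefore have $xz\le0$ for as long as $xP\ge0$. During that time, and after $t_0$, we have $|x|+|z|=|z-x|\le1/3$.

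If $a\le1/4$, then $xP\ge0$ always. So $|x(t_0)|\le1/3$, and only one electrode can be met at late times. Meeting it twice forces $z\equiv0$ between the two meetings, so the solution is at rest. This settles $a\le1/4$ for every $\beta$.

Now let $1/4\le a<a_*$, and let

$$W=\{t:a\cos t\le-1/4\}=[\pi-\tau,\pi+\tau]+2\pi\mathbb Z.$$

Outside $W$ we have $xP\ge0$ for $|x|\le\pi$. Let $t_1$ be the last time in $W$ not later than $t_c$. Then

$$|x(t_1)|+|z(t_1)|\le1/3.\tag{B2}$$

After a time translation, $t_1\in[\pi-\tau,\pi+\tau]$. We will enclose the solution in a box that shrinks to zero.

*Step 2: the rate of the box.* The integral $\int_\sigma^{\sigma+\pi}\mu(-a\cos t)\,dt$ is negative at $\sigma=\tau$ and positive at $\sigma=\pi/2$. Fix a zero $\sigma\in(\tau,\pi/2)$. Define a $2\pi$-periodic function by

$$\omega_0=-\mu(-a\cos t)\ \text{ on }(\sigma,\sigma+\pi),\qquad \omega_0=\mu(a\cos t)\ \text{ on }(\sigma+\pi,\sigma+2\pi).$$

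It has the sign of $\cos t$ and zero integral on each of these intervals. So $U_0(t)=\int_\sigma^t\omega_0$ is positive on the first interval and negative on the second. In particular $m=\frac12\min_WU_0>0$.

For small $\delta$ let $J=[\sigma+\delta,\sigma+\pi-\delta]+2\pi\mathbb Z$, which contains $W$. Take a smooth periodic cutoff $0\le\chi\le1$ that equals $1$ on $J$ and is supported in $(\sigma,\sigma+\pi)+2\pi\mathbb Z$. Set

$$\omega=-\chi\,\mu(-a\cos t)+(1-\chi)\,\mu(a\cos t)+\delta',\qquad U(t)=\int_\sigma^t\omega-m .$$

Strict concavity of $\mu$ gives $-\mu(-c)>\mu(c)$ for $0<|c|\le1/4$. So $\omega-\delta'\le\omega_0$, with strict inequality on an open set. Choosing first $\delta$ and then $\delta'>0$ small, we obtain the following properties.

- The mean of $\omega$ is negative, so $U\to-\infty$.
- We have $U>0$ on $[\pi-\tau,\pi+\tau]$, and $U\le-m/2$ at all $t\ge\sigma$ outside $J$.
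- We have $\omega-\omega^2>a\cos t$ on $J$, and $\omega+\omega^2>a\cos t$ on the closure of its complement.
- We have $|\omega|<1/2$ everywhere, and $\omega^2>0.04$ on $W$, since $\mu(1/4)>0.207$.

*Step 3: invariance of the box.* Put $\xi=X(U/\epsilon)$ and $\eta=\xi+2\epsilon\dot\xi=\xi+2\omega F(\xi)$. By (3),

$$\epsilon\dot\xi=\tfrac12(\eta-\xi),\qquad \epsilon\dot\eta=-\tfrac12\eta+P(t,\xi)+2D,$$

$$D=F(\xi)\left[\epsilon\dot\omega+\omega+F'(\xi)\omega^2-a\cos t\right].$$

On $J$ we use $F'\ge-1$. Outside $J$, $F'(\xi)\to1$ uniformly as $\epsilon\to0$. For small $\epsilon$ it follows that $D>0$ for all $t\ge\sigma$, and that $D\ge0.04F(\xi)(1+F'(\xi))$ on $W$.

We claim that

$$|P(t,x)|<P(t,\xi)+2D\qquad\text{for }|x|\le\xi.\tag{B3}$$

If $a|\cos t|\le1/4$, then $P$ is odd and increasing in $x$, so (B3) holds. If $a\cos t>1/4$, then $t\notin J$ and $\xi<\pi/2$, so $P$ is again increasing on $[-\xi,\xi]$.

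If $t\in W$, then $P$ is convex on $[0,\pi]$, vanishes at $0$, and satisfies $P\ge(\frac12-2a)F\ge-0.03F$ there. Hence

$$|P(t,x)|\le\max\Big\{P(t,\xi),\ 0.03\max_{[0,\xi]}F\Big\}.$$

For $\xi\le\pi/2$ we have $P(t,\xi)+2D\ge0.05F(\xi)$. For $\xi>\pi/2$ we have $P(t,\xi)>\pi/4-2a\max F>0.4$. This proves (B3).

At time $t_1$ we have $\xi>\pi/2$ and $\eta>\pi/2-0.581$. So (B2) gives $|x|<\xi$ and $|z|<\eta$. While these inequalities hold, (B1) and (B3) show that the four functions $e^{t/2\epsilon}(\xi\pm x)$ and $e^{t/2\epsilon}(\eta\pm z)$ increase. They therefore stay positive. Since $\xi,\eta\to0$, the solution converges to the electrode.

The same $\omega$ works for nearby values of $a$, because the properties in Step 2 hold with a margin. Compactness makes the bound on $\epsilon$ uniform for $1/4\le a\le a_*-\delta_0$.

Every orbit thus converges to one of two electrodes or one of at most two gap orbits. By Poincaré recurrence, every invariant probability measure is supported on these fixed points. The variational principle gives $h_{\rm top}=0$, proving part (a).

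### 3. Chaos above the threshold

Let $a>a_*$, so that $R<S$. Also $R<(\pi/2-\tau)/2$, because $\mu(c)>-1/2$ for $c>-1/4$. Choose $b$ and then a small $\delta\in(0,\tau/2)$ with

$$R+6\delta<b,\qquad b+\delta<\int_{-\pi/2}^{\tau-2\delta}\mu(a\cos t)\,dt,\qquad 2b+\delta<\frac\pi2-\tau .$$

For small $\epsilon$ we build an upper solution from four pieces.

*Descent.* On $[t_-,-\pi/2]$ let

$$\phi=\exp\left(-\frac{b+(t+\pi/2)/2}{\epsilon}\right),\qquad t_-=-\frac\pi2-2b-2\epsilon\ln3\pi .$$

Then $\phi(t_-)=3\pi$ and $t_-+\pi>\tau+\delta$. So $a|\cos t|<1/4$ on this piece, and $\epsilon^2\ddot\phi+\epsilon\dot\phi=-\phi/4\le a\cos t\,F(\phi)$.

*Crossing the gap.* Choose a smooth function $\omega$ on $[-\pi/2,\tau-\delta]$, independent of $\epsilon$, as follows.

- On $[-\pi/2,\tau-2\delta]$ it satisfies $\omega+\omega^2<a\cos t$, starts at $-3/4$, and has integral $b+\delta$.
- On $[\tau-2\delta,\tau-\delta]$ it takes values in $(0,2]$ and ends at $2$.

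For the first part one can take a constant multiple of $\mu(a\cos t)$, with factor less than one, and modify it near $-\pi/2$. Let $\phi=X(u)$, where $\epsilon\dot u=\omega$ and $\phi(-\pi/2)=e^{-b/\epsilon}$. At $-\pi/2$, $\epsilon\dot\phi$ drops from $-\phi/2$ to $-\frac34F(\phi)$.

By (3) we need $\epsilon\dot\omega+\omega+F'(\phi)\omega^2\le a\cos t$. On the first interval this follows from $F'\le1$. On the second interval,

$$\delta/\epsilon-O(1)\le u\le3\delta/\epsilon+O(1),$$

so $F'(\phi)\to-1$. The inequality then follows from $\omega-\omega^2\le1/4<a\cos t$. The final distance $d_0=\pi-\phi(\tau-\delta)$ tends to zero and satisfies $d_0\ge e^{-4\delta/\epsilon}$.

*Overshoot.* On $[\tau-\delta,\tau+\delta]$ let

$$\phi=\pi-K\left(e^{(\tau+\delta-t)/\epsilon}-1\right),\qquad K=\frac{d_0}{e^{2\delta/\epsilon}-1}\ge e^{-6\delta/\epsilon}.$$

Here $\epsilon^2\ddot\phi+\epsilon\dot\phi=0\le a\cos t\,F(\phi)$. At the left end, $\epsilon\dot\phi$ drops from $(2+o(1))d_0$ to $(1+o(1))d_0$. At the right end, $\phi=\pi$ and $\epsilon\dot\phi=K$.

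*Decay.* On $[\tau+\delta,\pi/2]$ choose a smooth $\nu$ with $-1/2<\nu<\mu(-a\cos t)$ and $\int\nu\ge-R$. Let $\phi=\pi+v$, where

$$v=K\left[\exp\left(\frac1\epsilon\int_{\tau+\delta}^t\nu\right)-e^{-(t-\tau-\delta)/\epsilon}\right].$$

Then $0\le v<1$, and initially $\epsilon\dot v=K(1+\nu)<K$. Since $\nu+\nu^2<-a\cos t$ and $\cos t\ge0$, for small $\epsilon$ we have

$$\epsilon^2\ddot v+\epsilon\dot v\le-a\cos t\,v\le a\cos t\,F(\phi).$$

We now check Lemma 1 with $t_+=\pi/2$. We have

$$v(\pi/2)\ge\tfrac12e^{-(R+6\delta)/\epsilon}\ge e^{-b/\epsilon}=\phi(-\pi/2),$$

and $\phi(t_-)=3\pi>\phi(t_-+\pi)+\pi$. This is condition 1. The interval is shorter than $2\pi$, and $\phi\ge\pi$ for $t\ge t_-+\pi$, which gives condition 2.

The same choices work for nearby values of $a$. Compactness makes the bound on $\epsilon$ uniform for $a_*+\delta_0\le a\le47$. For $a\ge47$ and $\beta\ge1$, Theorem 1(a) applies. This proves part (b). ∎

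## Appendix C: Mean Force and Floquet Stability Analysis

We prove Theorem 3.

### 1. Reduction

Let $\langle\cdot\rangle$ denote the mean over a period, and let $\Pi$ subtract this mean. The operator $L=d^2/dt^2+\beta\,d/dt$ is invertible on periodic functions of zero mean. Write $\zeta=Y+i\theta+w(t)$ with $\langle w\rangle=0$, and put

$$\alpha=\rho e^{i\theta},\qquad \rho=4Ae^{-Y},\qquad \mathcal E(s)=\frac s{1-\kappa s^2},\qquad \kappa=\frac1{16A^2}.$$

A periodic function solves (1) exactly when

$$Lw=\Pi\left[\cos t\,\mathcal E(\alpha e^{-\bar w})\right],\qquad G:=\left\langle\cos t\,\mathcal E(\alpha e^{-\bar w})\right\rangle=g.\tag{C1}$$

Above a large height $y_0$ the field is uniformly small, so both $\alpha$ and $w$ are small.

Treat $(\bar\alpha,\bar w)$ as independent of $(\alpha,w)$, and adjoin the conjugate of the first equation. The analytic implicit function theorem gives a unique small solution $(w,\bar w)$. It also gives a convergent series

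$$G=\sum_{j,l\ge1}G_{jl}\,\alpha^j\bar\alpha^l$$

with real coefficients. A time shift by $\pi$ shows that only even $j+l$ occur.

### 2. Coefficients

Let $r=L^{-1}\cos t=-(\cos t-\beta\sin t)/N$ and $r^*(t)=r(-t)$. The adjoint of $L$ maps $r^*$ to $\cos t$.

At $\alpha=0$ we have $w=0$ and $\bar w=\mathcal E(\bar\alpha)r$. Therefore

$$\sum_lG_{1l}\bar\alpha^l=\left\langle\cos t\,e^{-\mathcal E(\bar\alpha)r}\right\rangle.$$

At $\bar\alpha=0$ we have $w=\mathcal E(\alpha)r$. To first order in $\bar\alpha$, then, $\bar w=\bar\alpha L^{-1}\Pi[\cos t\,e^{-\mathcal E(\alpha)r}]$. Therefore

$$\sum_jG_{j1}\alpha^{j-1}=-\mathcal E'(\alpha)\left\langle r^*\cos t\,e^{-\mathcal E(\alpha)r}\right\rangle.$$

The required averages $m_j=\langle r^j\cos t\rangle$ and $n_j=\langle r^*r^j\cos t\rangle$ are

$$m_1=n_0=-\frac1{2N},\quad m_3=-\frac3{8N^2},\quad m_5=-\frac5{16N^3},\quad n_2=-\frac{3-\beta^2}{8N^3},\quad n_4=-\frac{5-3\beta^2}{16N^4}.$$

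Expansion gives $G_{11}=1/2N$ and

$$G_{13}=-\kappa m_1-\tfrac16m_3,\qquad G_{15}=-\kappa^2m_1-\tfrac12\kappa m_3-\tfrac1{120}m_5,$$

$$G_{31}=-3\kappa n_0-\tfrac12n_2,\qquad G_{51}=-5\kappa^2n_0-\tfrac52\kappa n_2-\tfrac1{24}n_4 .$$

Consequently $G_{31}-G_{13}=\Delta/16N^3$, and

$$\Gamma:=G_{51}-G_{15}=\frac{2\kappa^2}N+\frac{\kappa(3-2\beta^2)}{4N^3}+\frac{1-\beta^2}{96N^4}.$$

On the curve $\Delta=0$ we have $\beta>1$ and $\kappa=(\beta^2-1)/8N^2$, so

$$\Gamma=\frac{(\beta^2-1)(5-4\beta^2)}{96N^5}.\tag{C2}$$

Put $c=\cos2\theta$. The series for $G$ now gives

$$\operatorname{Re}G=\frac{\rho^2}{2N}+O(\rho^4),\qquad \operatorname{Im}G=\rho^4H\sin2\theta,$$

$$H=\frac\Delta{16N^3}+\rho^2\left(G_{42}-G_{24}+2\Gamma c\right)+O(\rho^4).$$

The remainders are smooth in $\rho^2$, $c$ and the parameters. The equation $\operatorname{Re}G=g$ determines $\rho^2=2Ng+O(g^2)$ uniquely, with $d\rho^2/dc=O(g^2)$. Along this curve,

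$$H(c)=\frac\Delta{16N^3}+O(g),\qquad H'(c)=4N\Gamma g+O(g^2).\tag{C3}$$

Levitated orbits correspond exactly to the zeros of $H\sin2\theta$.

### 3. Stability

The real linearization about a levitated orbit is $Lv=Q(t)v$, where $Q=O(\rho)$ and $\langle Q\rangle=O(\rho^2)$. As $\rho\to0$, two Floquet multipliers tend to $e^{-2\pi\beta}$ and two tend to $1$.

For the latter pair write $v=e^{\lambda t}(v_0+\tilde v)$, with $\tilde v$ periodic of zero mean. Solving for $\tilde v$ and averaging gives

$$\det\left[(\lambda^2+\beta\lambda)\,\mathrm{Id}-M(\lambda)\right]=0.$$

Here $M(\lambda)=O(\rho^2)$ is analytic in a fixed neighborhood of $0$. At $\lambda=0$ this elimination is the derivative of the reduction (C1), so

$$M(0)=\frac{\partial(\operatorname{Re}G,\operatorname{Im}G)}{\partial(Y,\theta)}=\rho^2\operatorname{diag}(-1/N,0)+O(\rho^4).$$

With $\lambda=\rho^2\Lambda$, the determinant divided by $\rho^4$ tends locally uniformly to $\beta\Lambda(\beta\Lambda+1/N)$. It therefore has two real roots, with

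$$\lambda_1=-\frac{\rho^2}{N\beta}(1+o(1)),\qquad \lambda_1\lambda_2=\frac{\det M(0)}{\beta^2}(1+o(1)).$$

It follows that

$$\lambda_2=\frac{1+o(1)}\beta\,\frac{d\operatorname{Im}G}{d\theta}\bigg|_{\operatorname{Re}G=g}.\tag{C4}$$

The derivative in (C4) takes the following values:

- $2\rho^4H(1)$ above an electrode;
- $-2\rho^4H(-1)$ between electrodes;
- $-2\rho^4H'(c)\sin^22\theta$ at an interior zero of $H$.

If $\Delta\ne0$, then $H$ has the sign of $\Delta$ for small $g$. This gives the four orbits, their stability, and Eq. (8), proving part (a).

Near a point with $\Delta=0$ and $\beta^2\ne5/4$, Eqs. (C2) and (C3) show that $H$ is strictly monotone in $c$. Since $\partial\Delta/\partial A\ne0$, we may use $(\Delta,\beta)$ as parameters. The two curves $H(\pm1)=0$ are then separated in $\Delta$ by $128N^4|\Gamma|g\,(1+o(1))$.

Between these curves $H$ has exactly one interior zero, which gives four additional orbits. Elsewhere it has none. If $\Gamma>0$, then $H(-1)<0<H(1)$ in the strip, so only the additional orbits are stable. If $\Gamma<0$, all these signs are reversed. This proves part (b). ∎
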